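\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\def\qed{\hfill$\Box$\medskip}
\newcommand{\tO}{\widetilde O}
\newcommand{\ex}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}

\title{Ore's conjecture on critical graphs holds\\ for all but polylogarithmically many orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(n)$ be the least number of edges in a $k$-critical graph on $n$ vertices. In 1967, Ore conjectured that $f_k(n+k-1)=f_k(n)+(k+1)(k-2)/2$, which would determine $f_k(n)$ completely. Kostochka and Yancey proved this for $n\equiv1\pmod{k-1}$ and in some further cases with $k\le7$. We prove the conjecture, and so find $f_k(n)$ exactly, in all but $(\log k)^{O(1)}$ residue classes modulo $k-1$. In the remaining classes we find $f_k(n)$ up to an additive error $(\log k)^{O(1)}$. It follows that Ore's recurrence can fail for at most $(\log k)^{O(1)}$ values of $n$; the previous bound was $k^3/12$.
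\end{abstract}

\section{Introduction}

A graph is $k$-{\em critical} if it is not $(k-1)$-colorable while all its proper subgraphs are. For $k\ge4$, such graphs exist on $n$ vertices exactly when $n\ge k$ and $n\ne k+1$, and we consider only these $n$. The problem of finding their least number of edges, $f_k(n)$, goes back to Dirac~\cite{D}. The answer is known for $n\le2k$.

\begin{theorem}[Gallai~\cite{G}; Kostochka and Stiebitz~\cite{KS}]\label{gallai}
Let $k\ge4$. If $k+2\le n\le2k-1$, then $f_k(n)=\frac12((k-1)n+(n-k)(2k-n))-1$. Also, $f_k(2k)=k^2-3$.
\end{theorem}

The construction of Haj\'os~\cite{H}, applied to an extremal graph and $K_k$, gives
\begin{equation}\label{hajos}
f_k(n+k-1)\le f_k(n)+\frac{(k+1)(k-2)}2 .
\end{equation}

\begin{conj}[Ore~\cite{O}]\label{ore}
Equality holds in \eqref{hajos} for all $k\ge4$ and all $n$.
\end{conj}

By Theorem~\ref{gallai}, the conjecture says that $f_k(n)$ equals
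$$g_k(n)=\frac{k(n-1)}2+1-\left\lceil\frac{n-1}{k-1}\right\rceil+\frac{d(k-1-d)}2,$$
where $d\in\{0,\dots,k-2\}$ is given by $n+d\equiv1\pmod{k-1}$. Kostochka and Yancey found the linear part of this formula and then described the cases of equality. A $k$-{\em Ore graph} is a graph built from copies of $K_k$ by repeating the following operation: remove an edge $xy$ from one graph, split a vertex of another into two non-isolated vertices, and identify these with $x$ and $y$.

\begin{theorem}[\cite{KY,KY2}]\label{ky}
If $k\ge4$ and $G$ is a $k$-critical graph on $n$ vertices, then
$$|E(G)|\ge\frac{(k+1)(k-2)n-k(k-3)}{2(k-1)},$$
with equality exactly for the $k$-Ore graphs. For all other $G$, the term $k(k-3)$ can be replaced by $y_k=\max\{2k-6,k^2-5k+2\}$.
\end{theorem}

This confirms Conjecture~\ref{ore} for $d=0$, for $k\le5$, and in three more residue classes with $k\in\{6,7\}$. It also bounds the number of exceptional $n$ by $k^3/12$~\cite{KY}. However, for $k\ge6$ the second part of Theorem~\ref{ky} gains a single edge over the first, whereas $g_k(n)$ exceeds the first bound by up to about $k^2/8$. Later work gives stronger bounds for graphs with few or no large cliques~\cite{P,GP,GLP,KP} and treats list coloring~\cite{B}. As far as we know, it settles no further residue class.

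Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $k\ge4$ and all $n$,
$$g_k(n)-(\log_2k)^C\le f_k(n)\le g_k(n).$$
Moreover, $f_k(n)=g_k(n)$ unless $1\le d\le(\log_2k)^C$.
\end{theorem}

Thus outside the exceptional classes, $y_k$ in Theorem~\ref{ky} can be replaced, for $d\neq0$, by the best possible value $k(k-3)-d((k-1)(k-1-d)-2)$. This is about $-k^3/4$ when $d$ is near $k/2$.

\begin{cor}\label{few}
For every $k\ge4$, the inequality \eqref{hajos} is strict for at most $(\log_2k)^{2C}$ values of $n$.
\end{cor}

We do not prove Conjecture~\ref{ore} in the exceptional classes. Also, $C$ is large, so our results are new only for large $k$.

We use the potential method of~\cite{KY,KY2}, in particular their contraction of a colored set and their way of controlling its coloring by added edges. Our potential is not linear: it follows $g_k$, and the concavity of $g_k$ on each period restricts the sizes of dense sets modulo $k-1$. Two other ingredients replace discharging. One is induction on $k$. The other is that a minimal counter-example has no small edge cut, while nearly extremal graphs do.

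Section~2 sets up the potential. Section~3 shows that sparse critical graphs are close to disjoint unions of cliques, and Section~4 finds small cuts. Section~5 contains the induction on $k$. We finish the lower bound in Section~6 and deduce Theorem~\ref{main} in Section~7.

\section{Potentials and contractions}

Let $k$ be large, and put $L=\log_2k$, $P=\lceil L\rceil^{b_0}$ and $Q=P^{1000}$, where $b_0$ is a sufficiently large absolute integer constant. We write $\tO(x)$ for a quantity of absolute value at most $L^{O(1)}x$, with an exponent that does not depend on $b_0$. So $\tO(1)$ is much smaller than $P$.

Let $Q+P\le q<k$. Until Section~7, a {\em coloring} is a proper $q$-coloring, and a graph is {\em critical} if it has no coloring while all its proper induced subgraphs do. Such a graph has a spanning $(q+1)$-critical subgraph, so it is $2$-connected and $q$-edge-connected. The {\em excess} of a vertex is $\ex(v)=\deg v-q$, and $\ex(S)=\sum_{v\in S}\ex(v)$. We write $e(R)$ for the number of edges inside $R$.

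For an integer $m$, let $p(m),d(m)\in\{0,\dots,q-1\}$ be the residues of $m$ and $-m$ modulo $q$, and let $\|m\|=\min\{p(m),d(m)\}$. With $t^+=\max\{t,0\}$, put
$$D=\min\{q-P,2Q\}+\tfrac12,\qquad c=q-D,\qquad\lambda=1-Q/D,\qquad\theta(d)=\tfrac Q2\,d\,(1-d/D)^+,$$
$$h(m)=h_q(m)=\frac{q+1}2m-\left\lceil\frac mq\right\rceil+\frac{d(q-d)}2-\theta(d),\quad\mbox{where }d=d(m).$$
The correction $\theta$ allows the induction on $q$ to start. It vanishes when $p(m)<c$.

\begin{defn}
The {\em potential} of a vertex set $R$ in a graph $Y$ is $\gamma(R)=h(|R|-1)-e(R)$. The {\em surplus} of $Y$ is $\xi(Y)=|E(Y)|-h(|Y|-1)-1$.
\end{defn}

We will prove the lower bound in this form.

\begin{theorem}\label{pot}
If $Q+P\le q<k$, then every critical graph has nonnegative surplus.
\end{theorem}

Let $\Delta(a,b)=h(a)+h(b)-h(a+b)$. This is $0$ if $q$ divides $a$ or $b$.

\begin{fact}\label{f}
Let $\alpha=p(a)$ and $\beta=p(b)$ be positive.
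\begin{enumerate}
\item $h(m+q)=h(m)+\binom{q+1}2-1$, and $h(-d)=-\binom{d+1}2-\theta(d)$ for $0\le d<q$. For $1\le t\le q$ we have $h(t)\le tq-\binom t2-1$, with equality if $t<c$.
\item If $\alpha+\beta<c$, then $\Delta(a,b)=\alpha\beta-1$.
\item If $c<\alpha+\beta\le q$, then $\Delta(a,b)\ge\lambda\alpha\beta-1+\frac Q2\min\{\alpha,\beta,c,\alpha+\beta-c\}\ge Q/5$.
\item If $\alpha+\beta>q$, then $\Delta(a,b)\ge\lambda(q-\alpha)(q-\beta)$.
\item If $q\le\alpha+\beta<q+c$, then $\Delta(a,b)\ge(q-p(a+b))/5$.
\item $h$ is subadditive, $1\le h(m+1)-h(m)\le q-1$, and $\Delta(a,b)\ge\frac\lambda2\|a+b\|\min\{\|a\|,\|b\|\}-1$.
\item Let $q>Q+P$. If $m=sq+p$ with $2\le p<q$, then $h_q(m)\le h_{q-1}(m-s-1)+q(s+1)$. Also,
$$h_q(qr+u)-h_{q-1}((q-1)r+u)-qr=h_q(u)-h_{q-1}(u),$$
which is at most $O(q+|u|)$, and at most $|u|$ if $-q/2\le u<c-1$.
\end{enumerate}
\end{fact}
{\bf Proof.} Parts 1 and 2 are direct calculations. The last two terms of $h$ add up to $\frac12d\,w(d)$, where $w(d)=q-d-Q(1-d/D)^+$ has slope $-\lambda$ on $[0,D]$ and $-1$ on $[D,q]$. The ceilings contribute $-1$ to $\Delta$ if $\alpha+\beta\le q$, and $0$ otherwise. This gives Parts 4 and 5. The function $(q-t)w(q-t)+\lambda t^2+Q(t-c)^+$ is concave on $[0,q]$ and vanishes at $0$. So it is subadditive, which is Part 3. Part 6 follows from Parts 1--4. The first inequality in Part 7 is an equality if $\theta$ is omitted, and $\theta(d)$ does not decrease with $q$. The rest follows from this inequality and Parts 1 and 6.\qed

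Call a critical graph $Y$ {\em tame} if all critical graphs with fewer vertices have nonnegative surplus. A set $R\subseteq V(Y)$ is {\em nontrivial} if $q<|R|<|Y|$, and {\em inner} if $q<|R|\le|Y|-q$.

\begin{defn}
Let $Y$ be tame and $R$ be nontrivial. Color $Y[R]$, identify each color class to a vertex, and make these vertices a clique. The result has no coloring. A {\em step from $R$} is a choice of a critical induced subgraph $Y'$ of it. We let $X$ be the set of color classes in $Y'$, and put $x=|X|$, $S=V(Y')-X$ and $S_0=V(Y)-R-S$. The step {\em loses} $z=e_Y(S,R)-e_{Y'}(S,X)$ edges. It is {\em plain} if $x=1$ and $S_0=\emptyset$.
\end{defn}

Both $X$ and $S$ are nonempty, and $\xi(Y')\ge0$ since $|Y'|<|Y|$. As $e(R\cup S)=e(R)+|E(Y')|-\binom x2+z$, Fact~\ref{f}.1 gives
\begin{equation}\label{step}
\gamma(R)-\gamma(R\cup S)=1+\xi(Y')+z+\theta(x-1)+\Delta(|R|-1,|S|)+\Delta(|Y'|-1,1-x).
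\end{equation}
We can repeat steps until we reach $V(Y)$, whose potential is $-1-\xi(Y)$. By subadditivity,
\begin{equation}\label{gap}
\gamma(R)+\xi(Y)\ge\Delta(|R|-1,|Y|-|R|)\ge0\quad\mbox{for every nontrivial }R.
\end{equation}
Hence every step satisfies
\begin{equation}\label{all}
\xi(Y')+z+\theta(x-1)+\Delta(|R\cup S|-1,|S_0|)+\Delta(|R|-1,|S|)+\Delta(|Y'|-1,1-x)\le\gamma(R)+\xi(Y).
\end{equation}
Applying Parts 5 and 2 of Fact~\ref{f} to the three terms $\Delta$ from left to right, we get the next claim.

\begin{claim}\label{res}
Let $p=p(|Y|-1)<c$ and $\gamma(R)+\xi(Y)<(q-p)/5$. Then every step from $R$ has
$$p(|R|-1)+p(|Y'|-1)+p(1-x)+p(|S_0|)=p.$$
If also $\gamma(R)+\xi(Y)<p-2$, then only one of the four summands is nonzero.
\end{claim}

For $w\in R$, let $N$ be the number of edges from $R-w$ to $V(Y)-R$. Counting edges gives
\begin{equation}\label{side}
N=\gamma(R)+\gamma(V(Y)-R+w)+1+\xi(Y)-\Delta(|R|-1,|Y|-|R|).
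\end{equation}
We need one more result of Kostochka and Yancey.

\begin{lemma}[{\cite[Section 2]{KY2}}]\label{three}
Let $uv$ be an edge of a $(q+1)$-Ore graph $O$. Suppose that every set $W$ with $2\le|W|<|O|$ spans fewer than $(\frac{q+1}2-\frac1q)(|W|-1)$ edges of $O-uv$. Then for each vertex $y\ne u,v$, some coloring of $O-uv$ gives $y$ and $u$ different colors.
\end{lemma}

\begin{lemma}\label{spread}
Let $Y$ be tame, and let $R$ be nontrivial with $i=\gamma(R)<q/3$. Suppose that no nontrivial subset of $R$ has smaller potential.

(a) $Y[R]$ has a coloring for which every plain step has $\xi(Y')\le\xi(Y)$.

(b) Suppose also that $i\ge1$, $p(|R|-1)=0$, all nontrivial proper subsets of $R$ have potential greater than $i$, and $\gamma(V(Y)-R+w)+\xi(Y)\ge1$ for all $w\in R$. Then we can require $\xi(Y')\le\xi(Y)-1$.
\end{lemma}
{\bf Proof.} Write $\Delta=\Delta(|R|-1,|Y|-|R|)$. A plain step has $\xi(Y')=\xi(Y)+i-z-\Delta$, and it exists only if $R$ is inner. So let $R$ be inner and $i>0$. Let $w\in R$ have the most neighbors outside $R$. By \eqref{gap} and \eqref{side}, $N\ge i+1-\Delta$, and in (b) we have $N\ge i+2$.

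At least $q$ edges leave $R$. So for each integer $j\le\min\{N,q/2\}$ we can select $2j$ of them with at most $j$ at any vertex of $R$, and pair them so that paired edges have different ends in $R$. Take $j=\min\{N,\lceil i\rceil\}$ and join the two ends of each pair. The resulting graph on $R$ has a coloring, since a critical subgraph would give a set of potential at most $j-1<i$. A plain step loses an edge of each pair. This proves (a).

For (b), form $i+2$ pairs. If two pairs have the same two ends, then $i$ added edges serve $i+1$ pairs, and we are done. Otherwise, let $A$ be $Y[R]$ with the edges for the first $i$ pairs added. The last two pairs have three distinct ends $u,v,y$, and it suffices to color $A$ so that these are not all alike.

We may assume that $O=A+uv$ has no coloring. By the assumption on subsets, $O$ is $(q+1)$-critical with surplus $0$. So it is an Ore graph by Theorem~\ref{ky}. We check the hypothesis of Lemma~\ref{three}. It is clear if $|W|\le q$, and it follows from $\gamma(W)>i$ if $p(|W|-1)=0$. Otherwise \eqref{gap} in $O$ gives $e_O(W)\le h(|R|-1)-h(|R-W|)$, which suffices because $h(t)>(\frac{q+1}2-\frac1q)t$ whenever $q\nmid t$.\qed

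\section{Cliques in sparse critical graphs}

For $S\subseteq V(Y)$, put $\Lambda(S)=\ex(S)+e(S,V(Y)-S)+L|S|$. The layering in the next proof is adapted from Kelly and Postle~\cite{KP}. The random coloring, and the treatment of dense sets in Lemma~\ref{cliques}, follow Molloy and Reed~\cite{MR}.

\begin{claim}\label{layers}
Let $Y$ be critical, $S\subseteq V(Y)$ and $\Lambda=\Lambda(S)$. Some spanning subgraph $Y^\circ$ of $Y[S]$ contains all but $O(\Lambda)$ of the edges meeting $S$, has no edge at a vertex with $\deg_Yv>2q$, and has only $O(q\Lambda)$ paths $uvw$ with $uw\notin E(Y)$.
\end{claim}
{\bf Proof.} Set aside the vertices of degree more than $2q$; those in $S$ meet $O(\Lambda)$ edges. We split the rest of $S$ into layers. Let $A\ne\emptyset$ be the set of vertices not yet in a layer. A vertex of $A$ is {\em open} if it has at most $q/3$ neighbors outside $A$. For $v\in A$, let $\sigma(v)$ count the nonadjacent pairs of open neighbors of $v$, and let $t(v)=C_1(\ex(v)+L)$ for a large constant $C_1$. Call $v$ {\em sparse} if $\sigma(v)\ge q\,t(v)$. The next layer is any nonempty set $A'\subseteq A$ of non-sparse vertices such that each $v\in A'$ has at most $t(v)$ neighbors in $A-A'$.

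Suppose there is no such set. Then $A$ can be ordered, with the sparse vertices last, so that each non-sparse $v$ has more than $t(v)$ later neighbors. Color $Y-A$. Each vertex of $A$ independently picks a uniform element of $\{1,\dots,2q\}$. It keeps the pick as its color if the pick is at most $q$ and no neighbor has picked it or is colored with it. By Chernoff's bound, a non-sparse $v$ has more than $\ex(v)$ uncolored later neighbors with probability at least $1-q^{-10}$.

Let $v$ be sparse. Let $Z_1$ count the colors picked by a nonadjacent pair of open neighbors of $v$ and not used on their neighbors outside $A$. Let $Z_2$ count those of these colors that are picked by some neighbor of $v$ and also by a neighbor of that vertex. At least $Z_1-Z_2$ colors are repeated on $N(v)$. Two open vertices have at least $q/3$ common available colors, so
$$\mathbb EZ_2\le\mathbb EZ_1\le\frac{\sigma(v)}{4q},\qquad\mathbb E(Z_1-Z_2)\ge\sigma(v)\,\frac q3\,\frac1{4q^2}\Big(1-\frac1{2q}\Big)^{6q}=\Omega\Big(\frac{\sigma(v)}q\Big).$$
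One pick changes $Z_i$ by at most $2$, and $Z_i\ge t$ is certified by $4t$ picks. By Talagrand's inequality~\cite{MR}, $Z_1-Z_2\le\ex(v)$ has probability $e^{-\Omega(\sigma(v)/q)}\le q^{-10}$. Each bad event is independent of all but $O(q^4)$ others. By the Local Lemma some outcome avoids them all, and it extends greedily to a coloring of $Y$, a contradiction.

So the layers exist, and $O(\Lambda)$ edges join different layers. Let $Y^\circ$ consist of the edges whose ends lie in one layer and were open when it was chosen. A vertex that was not open has at least a sixth of its edges going out of its layer, so only $O(\Lambda)$ edges are omitted. Each $v$ is the middle of at most $q\,t(v)$ of the paths in question.\qed

\begin{lemma}\label{cliques}
Let $Y$ be critical, $S\subseteq V(Y)$ and $q^{-1/10}\le\eta\le1/100$. Then $S$ contains disjoint cliques, each with at least $(1-\eta)q$ vertices, all of degree at most $(1+\eta)q$, such that all but $\eta^{-O(1)}\Lambda(S)$ of the edges meeting $S$ lie inside these cliques.
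\end{lemma}
{\bf Proof.} Put $\delta=\eta/20$ and $\Lambda=\Lambda(S)$. By Claim~\ref{layers}, $\sum_{uv\in E(Y^\circ)}|N[u]\triangle N[v]|=O(q\Lambda)$. An edge $uv$ of $Y^\circ$ is {\em tight} if $\ex(u)$, $\ex(v)$ and $|N[u]\triangle N[v]|$ are at most $\delta q$. A vertex is {\em typical} if it is in at least $(1-\delta)q$ tight edges. All but $O(\Lambda/\delta^2)$ edges meeting $S$ are tight with typical ends. Let $U$ be a component of the graph formed by such edges.

Two typical vertices with $|N[u]\triangle N[w]|\le3\delta q$ have at least $q/2$ common tight neighbors, and hence satisfy $|N[u]\triangle N[w]|\le2\delta q$. By induction along a path, this holds for all $u,w\in U$. Counting tight edges from $U$ to one neighborhood $N[u]$ gives $|U|\le2q$. Let $\Lambda_U$ be the sum of $|U|$, $\ex(U)$, the number of edges leaving $U$, and the number of non-edges in $U$. Each non-edge in $U$ gives at least $q/2$ of the paths counted in Claim~\ref{layers}, so $\sum_U\Lambda_U=O(\Lambda/\delta^2)$. Thus we can discard all $U$ with $\Lambda_U>\delta^3q|U|$.

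A remaining $U$ has at least $(1-\delta^3)q$ vertices. Delete those with more than $\delta q$ neighbors outside $U$ or more than $\delta q$ non-neighbors in $U$, and call the rest $U'$. At most $3\Lambda_U/(\delta q)\le6\delta^2q$ vertices are deleted. Suppose $U'$ contains $j=\lceil100\Lambda_U/q\rceil\le\delta q$ disjoint nonadjacent pairs. Color $Y-U'$, and greedily give each pair a color of its own. Call an unpaired vertex of $U'$ {\em easy} if it has excess at most $j/2$ and is adjacent to both vertices of more than $j/2$ pairs. At most $6\delta q+q/50$ vertices of $U'$ are not easy, so each vertex of $U'$ has more than $\delta q$ easy neighbors. Hence we can finish the coloring greedily with the easy vertices last, a contradiction. So deleting fewer than $2j$ further vertices leaves the required clique.\qed

A {\em $\pi$-clique} is a clique with at least $0.99q$ vertices, all of degree at most $1.01q$, that is left by at most $\pi q$ edges. Averaging in Lemma~\ref{cliques} gives an absolute constant $C_0$ such that for $\pi\le q^{1/10}$,
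\begin{equation}\label{cheap}
\mbox{every nonempty set $S$ with $\Lambda(S)\le\pi|S|/C_0$ contains a $\pi$-clique.}
\end{equation}

\begin{lemma}\label{frag}
Let $Y$ be critical with $|Y|>q+1$, and let $Y$ have a $\pi$-clique, where $1\le\pi\le q^{1/10}$ is an integer. Then there is a set $E^+$ of at most $\kappa(\pi)=2(100\pi)^5$ non-edges such that either

(a) $Y+E^+$ has a critical proper induced subgraph, or

(b) $Y+E^+-E^-$ is critical for some $E^-\subseteq E(Y)$ with $|E^-|>2|E^+|$, where no edge of $E^-$ lies in a clique of $Y$ with at least $q-\pi$ vertices.
\end{lemma}
{\bf Proof.} Let $K$ be the $\pi$-clique and $J=100\pi$. Let $U$ be the set of vertices of $K$ with at most $J$ neighbors outside $K$; then $|U|\ge0.98q$. Let $T$ be the set of vertices outside $K$ with at most $2J^2$ non-neighbors in $U$; then $|T|\le2\pi$. The set $U_0$ of vertices of $U$ adjacent to all of $T$ has size at least $0.97q$.

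Choose $J$ disjoint groups in $U$, each with at most $J+1$ vertices and with no common neighbor outside $K\cup T$. To form a group, take an unused vertex, and then an unused non-neighbor of each of its neighbors outside $K\cup T$. For each group, make its neighborhood outside $K$ a clique. This adds a set $E_1$ of at most $J^5$ edges. Obtain $Y_1$ from $Y+E_1$ by deleting all edges from $U_0$ to $V(Y)-K-T$.

Suppose $Y_1$ has a coloring. Its restriction to $V(Y)-U$ does not extend to $Y$. By Hall's theorem, some $A\subseteq U$ has fewer than $|A|$ available colors in total. Each vertex of $U$ has at least $|U|-J$ available colors, so $|U-A|<J$ and $A$ contains a group. Thanks to $E_1$, a color unavailable to all of $A$ must appear on $K-U$ or on $T$. Then it is also unavailable to all of $A$ in $Y_1$, a contradiction. So $Y_1$ has no coloring.

If $|K\cup T|\le q$, then the vertices of $U_0$ have degree less than $q$ in $Y_1$, and (a) holds with $E^+=E_1$. So let $|K\cup T|>q$. If $|K-U|<4J^4$, then $K\cup T$ has at most $J^5$ non-edges, and adding them gives (a).

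Otherwise, take $W\subseteq K-U$ of size $4J^4$. Let $E^+$ consist of $E_1$ and the non-edges between $W$ and $T$, and let $E^-$ consist of the edges from $W$ to $V(Y)-K-T$. Then $|E^+|\le1.1J^5$ and $|E^-|\ge3.9J^5$. In $Y_1+E^+-E^-$, all vertices of $W\cup U_0$ have the same closed neighborhood, and each is in at most $0.03q$ edges of $E^-$. So permuting their colors would turn a coloring of this graph into one of $Y_1$. Hence $Y+E^+-E^-$ has no coloring, and it is critical unless (a) holds.

Finally, a clique $M$ with $|M|\ge q-\pi$ that meets $K$ shares at least $0.97q$ vertices with it, by the degree bound in $K$. So $|M-K|\le2\pi$, $|K-M|\le3\pi$ and $M\subseteq K\cup T$. Thus $M$ contains no edge of $E^-$.\qed

\begin{cor}\label{inner}
Let $Y$ be tame with $|Y|>2q$, $p(|Y|-1)=0$ and $\xi(Y)\le q/100$. Then $Y$ has an inner set $R$ with $p(|R|-1)=0$ and $\gamma(R)\le\xi(Y)+L^6$.
\end{cor}
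{\bf Proof.} Apply \eqref{cheap} and Lemma~\ref{frag} with $\pi=O(L)$ repeatedly, until (a) occurs. Each occurrence of (b) lowers the surplus by more than the number of added edges, and the surplus stays nonnegative by Theorem~\ref{ky}. So the critical subgraph from (a) contains at most $\xi(Y)+L^6$ added edges. Let $R$ be its vertex set, and apply Claim~\ref{res}.\qed

\section{Small edge cuts}

A {\em cut} is a partition of the vertex set into two nonempty sides. It is {\em proper} if both sides have at least two vertices. The case $j=0$ of the next claim is due to Gallai and Toft (see~\cite{T}).

\begin{claim}\label{konig}
Consider a cut with $q+j$ edges in a critical graph, where $j\le q-3$. Its sides can be named $A$ and $B$ so that the following hold.

(a) Every coloring of $A$ has a unique {\em main} color that appears on at least $q$ cut edges. In every coloring of $B$, all $q$ colors appear on the other ends of these edges.

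(b) There are at least $q-j$ {\em sure} cut edges, whose ends in $A$ have the main color in every coloring of $A$.

(c) Color one side properly, and give the far end of each cut edge an arbitrary color, separately for each edge. Then any set $U$ of colors contains at most $|U|+j$ pairs that appear on cut edges.
\end{claim}
{\bf Proof.} Color both sides. No permutation of the colors on one side gives a proper coloring. By Hall's theorem, there are sets of $\alpha$ and $q+1-\alpha$ colors, one for each side, with all pairs joined by cut edges. As $\alpha(q+1-\alpha)<2q-2$, one of the sets is a singleton. On its side, fewer than $q$ colors appear on the cut, and on the other side all $q$ do. So either of the two colorings alone determines which side has the singleton. Hence this side is always the same, and (a) follows.

Fix a coloring of $B$. At least $q-j$ cut edges are alone with their color in $B$, and these are sure. For (c), if $A$ is the properly colored side, then at most $j$ cut edges avoid the main color. If $B$ is, then at least $q-|U|$ cut edges have a color outside $U$.\qed

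\begin{lemma}\label{cut}
Let $Y_0$ be tame with $|Y_0|>2q$ and $p_0=p(|Y_0|-1)<c$. Suppose that either $p_0=0$, or $\xi(Y_0)<0$ and no critical graph of the same order has fewer edges. Put $j=(p_0+L)^{14}(\xi(Y_0)^++1)$. If $j\le q/10$, then $Y_0$ has a proper cut with at most $q+j$ edges.
\end{lemma}
{\bf Proof.} We shrink $Y_0$ to a graph on at most $2q$ vertices while losing few edges, and then lift a cut back. Put $\pi=\lceil3C_0(p_0+L)\rceil$, $\kappa=\kappa(\pi)$ and $\Theta=(p_0+L)^7$. The current graph $Y$ is tame, and some of its cliques are {\em marked}; initially none are. With $p_Y=p(|Y|-1)$, we will maintain
\begin{equation}\label{inv}
p_Y\le p_0,\qquad\xi(Y)\le\xi(Y_0)^++3p_0\Theta,\qquad|M|\ge q+1-p_0+p_Y\ \mbox{ for each marked }M.
\end{equation}
In particular, $Y$ has a $\pi$-clique by \eqref{cheap}. For an inner set $R$, let $\omega(R)$ be $p(|R|-1)$ plus the number of marked cliques inside $R$. The {\em score} of $R$ is $\gamma(R)-\Theta\omega(R)$. While $|Y|>2q$, we make one of the following moves.

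\smallskip
{\bf Move 1:} Some inner set has score at most $\kappa$. Choose an inclusion-minimal $R$ of least score, and replace $Y$ by the graph $Y'$ of a step from $R$. If $\omega(R)=0$, use the coloring from Lemma~\ref{spread}, taking (b) when it applies. By \eqref{step} and Claim~\ref{res}, $R\cup S$ would have smaller score, so it is not inner. Thus $|S_0|\le p_Y$ and $|S|\ge q$. If $x>1$, then $x\ge q+1-p_Y+p_{Y'}$ by Claim~\ref{res}, and we mark $X$.

To describe what happens to the old marks, we first note that
\begin{equation}\label{closed}
\mbox{no vertex $v\notin R$ has more than $q-\Theta$ neighbors in $R$.}
\end{equation}
Otherwise $\gamma(R+v)<\gamma(R)+\Theta$, and Claim~\ref{res} shows that $R+v$ is an inner set with smaller score.

Suppose a marked $M\not\subseteq R$ has $l\ge2$ vertices in $R$. Put $m=|Y|-1$, $t=q+1-|M|$ and $y=m+t$, so that $p(y)\le p_0$. By \eqref{gap} for $R\cup M$ and subadditivity,
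$$\binom{|M|}2-\binom l2\le h(m)-h(y+l-1-q)+1+\xi(Y)+\gamma(R).$$
Here $\binom{|M|}2\ge\binom{q+1}2-tq$ and $h(y)\ge h(m)+t(q-p_0)$, while $h(y+l-1)\ge h(y)+\binom l2+\Delta(y+l-1,1-l)$. So $\Delta(y+l-1,1-l)\le p_0^2+\xi(Y)+\gamma(R)$. By Fact~\ref{f}.5, $l>q-p_0$, contrary to \eqref{closed}.

Hence each marked clique lies in $R$ or meets $R$ in at most one vertex. In the first case we forget it. In the second case we mark its image in $Y'$. The image lacks only the vertices in $S_0$, since omitting the class of its vertex in $R$ would lose more than $q/2$ edges, contrary to \eqref{all}.

\smallskip
{\bf Move 2:} No inner set has score at most $\kappa$. Apply Lemma~\ref{frag}, and replace $Y$ by the critical graph $Y'$ from (a) or (b). In case (a), $V(Y')$ has potential less than $\kappa$ in $Y$, so it is not inner. Hence $S_0=V(Y)-V(Y')$ has at most $p_Y$ vertices, and $\xi(Y')\le\xi(Y)+\kappa$ by \eqref{gap}. We delete $S_0$ from the marked cliques. In case (b), the marked cliques are intact, and we count the edges of $E^-$ as lost. If $\xi(Y_0)<0$, then (b) cannot be the first move. So the surplus is nonnegative after every move.

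\smallskip
{\em Counting the lost edges.} Let $\omega^*$ be $2p_Y$ plus the number of marked cliques. It never increases, and Move~1 lowers it by at least $\omega(R)$. Call a move {\em major} if it lowers $\omega^*$; there are at most $2p_0$ such moves. Every other move is Move~2(b), or Move~1 with a plain step and $\omega(R)=0$.

In the latter case, $\xi(Y)\ge0$ by Lemma~\ref{spread}(a), and $z=\gamma(R)+\xi(Y)-\xi(Y')$. If $\gamma(R)\ge1$, then Lemma~\ref{spread}(b) applies, as each $V(Y)-R+w$ is inner. So a move that is not major does not raise the surplus, and it loses at most $(\kappa+1)(\xi(Y)-\xi(Y'))$ edges.

By \eqref{all}, Move~1 raises $\Phi=\xi(Y)+\Theta\omega^*$ by at most the score of $R$. Thus $\Phi$ rises only in major moves, and by at most $\kappa$ in each. This gives \eqref{inv}. A major move loses $O(p_0\Theta)$ edges by \eqref{all}. So all moves together lose $O(\kappa(\xi(Y_0)^++p_0\Theta))\le j/3$ edges.

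\smallskip
{\em Lifting a cut through a move.} Take a cut of $Y'$ with at most $3q/2$ edges that splits no marked clique. For Move~1, put $R$ on the side of $X$. For either move we get a cut of $Y-S_0$ that is larger by at most the number of lost edges. Suppose $S_0\ne\emptyset$, so $p_0\geq1$. At most $q|S_0|+6p_0\Theta$ edges meet $S_0$, so its vertices have excess less than $\tau=\lceil7p_0\Theta\rceil$. Let $U$ be the set of vertices of $S_0$ with at least $100p_0\tau$ neighbors on each side. Put every other vertex of $S_0$ on the side where it has more neighbors.

We claim that $U=\emptyset$. Otherwise, color $Y-U$. Exchanging two colors on one side keeps the coloring proper unless a cut edge has these two colors, and there are at most $2q$ cut edges. Suppose $v\in U$ sees fewer than $\tau$ repetitions within the sides. Then there are at least $33p_0\tau q$ ordered pairs $(\alpha,\beta)$ such that $v$ sees $\alpha$ on the first side and $\beta$ on the second. So we can greedily choose $\tau$ such pairs for each such $v$, with no pair on a cut edge and no color in two pairs. Exchange the colors of each pair on the first side. Now every $v\in U$ sees at least $\tau$ repetitions, and the coloring extends to $Y$, a contradiction.

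The lifted cut splits no marked clique. Over all moves, placing the sets $S_0$ adds $O(p_0^2\tau)\le j/3$ edges.

\smallskip
{\em The final graph.} It has at most $q+1+p_0$ vertices, and the last move was Move~1 with $x=1$. Call a vertex {\em new} if it arose as a color class. Suppose some new vertex of the final graph lies in no marked clique. It was then created by a step with $x=1$. Separate it from the other vertices and lift this cut to $Y_0$. We get a proper cut with at most $q+j$ edges, as required.

Suppose instead that all new vertices lie in marked cliques; then $p_0\geq1$. Two marked cliques share at most one vertex when the later one is created. A move adds at most one common vertex, and when it does, it loses an edge at each other common vertex. So they never share $q/2$ vertices. Hence the final graph has just one marked clique $M$. Its other vertices are not new, and they form a set $U$ with $1\le|U|\le p_0$.

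Follow $M$ from its creation, and let $\nu$ be the current number of non-edges in $M\cup U$. Initially $\nu\ge\Theta-p_0$ by \eqref{closed}, finally $\nu\le p_0^2$, and a move lowers $\nu$ by at most $2\kappa$. So more than $6p_0$ moves start with $\nu\le\Theta/2$. At such a time $\gamma(M\cup U)\le\nu$, so $M\cup U$ is inner by Claim~\ref{res}, and its score is at most $-\Theta/2$. Each of these moves therefore lowers $\Phi$ by at least $\Theta/2$. But $\Phi$ starts below $2p_0\Theta$, rises by at most $2p_0\kappa$ in total, and ends nonnegative. This is a contradiction.\qed

\section{Basic properties of minimal counter-examples}

Suppose Theorem~\ref{pot} fails. Take the least such $q$, and a counter-example $G$ with the fewest vertices and then the fewest edges. So $G$ is tame and $\xi(G)<0$. Write
$$V=V(G),\qquad n=|V|,\qquad m=n-1=sq+p,\qquad d=q-p,\qquad\mu=\min\{p,d\},$$
where $p=p(m)$. By Theorems~\ref{gallai} and~\ref{ky}, $p\ge1$ and $s\ge2$. Also, $\ex(V)\le n+pd$.

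\begin{claim}\label{nocut}
Every proper cut of $G$ has at least $2q-2$ edges.
\end{claim}
{\bf Proof.} Let $(A,B)$ be a smaller proper cut, named as in Claim~\ref{konig}, and let $w\in A$ be an end of a sure edge. One at a time, replace each cut edge $ab$ by $wb$, discarding duplicates. As $w$ always has the main color, none of the resulting graphs has a coloring. By \eqref{gap}, all nontrivial sets in a tame graph with negative surplus have positive potential, so one new edge cannot create a smaller critical subgraph. By induction, all the graphs are critical with negative surplus. But $w$ is a cut vertex of the last one.\qed

We will use Haxell's theorem~\cite{Hax}: {\em in a graph of maximum degree $t$, disjoint vertex sets of size at least $2t$ have an independent transversal.} It is used to hit large cliques in a similar way in~\cite{K}.

\begin{lemma}\label{key}
Either $G$ has a $P^3$-clique, or $G$ has a nontrivial set of potential at most $\mu/L^{31}$ that is inner if $p<c$.
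\end{lemma}
{\bf Proof.} Suppose $G$ has no $P^3$-clique. By \eqref{cheap}, every nonempty set $S$ meets more than $(q/2+P^2)|S|$ edges. For $S=V$ this gives $\mu\ge sP^2$. A set $S\ne V$ meets at most $h(|S|)+1+\gamma(V-S)$ edges. Hence
\begin{equation}\label{dear}
q\,\big\||S|\big\|+\gamma(V-S)\ge P|S|\quad\mbox{whenever }\emptyset\ne S\ne V.
\end{equation}

Let $K_1,\dots,K_r$ be the cliques of Lemma~\ref{cliques} for $S=V$, let $Z$ be the set of the other vertices, and let $\Lambda_i$ count the edges leaving $K_i$. Since all degrees are at least $q$,
\begin{equation}\label{small}
|Z|+\sum_i(q-|K_i|)+\sum_i\Lambda_i/q\le\eta^{-O(1)}\Lambda(V)/q.
\end{equation}
If $\lambda<1/3$, then $c<P$ and $\Lambda(V)=O(nL+qP+\lambda q\mu)$. With $\eta=1/100$, \eqref{small} then gives $\mu\le|m-qr|=O(sL+P+\lambda\mu)$. So in all cases $\lambda=\Omega(1)$. In particular, $q>Q+P$, and Theorem~\ref{pot} holds for $q-1$.

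Put $\zeta=L^{-32}$. Take $\eta=1/100$ if $\mu\le\zeta q$, and $\eta=\zeta^3$ otherwise. The right side of \eqref{small} is $\tO(\mu)$. When $\mu\le\zeta q$, this bound and each $\tO(\mu)$ below are in fact $O(\mu)$.

By the degree bound in $K_i$, a clique with at least $(1-\eta)q$ vertices that meets $K_i$ shares at least $(1-4\eta)q$ vertices with it. Let $K_i^*$ be a largest clique meeting $K_i$. Then $|K_i-K_i^*|\le|K_i^*-K_i|\le2\Lambda_i/q$.

Call a clique {\em big} if it has at least $q-sP$ vertices. Let $|Z|\le Wq$, where $W=\tO(1)$ is a positive integer. Go through the big cliques in $Z$ in order of non-increasing size, and select each one that shares fewer than $q/(10W)$ vertices with every clique selected before. Fewer than $2W$ are selected, and none if $\mu\le\zeta q$. Let $\mathcal F$ consist of the selected cliques and all $K_i^*$. Every big clique $K'$ shares at least $q/(10W)$ vertices with some $K^*\in\mathcal F$ such that $|K^*|\ge|K'|$. We claim that
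\begin{equation}\label{two}
\mbox{if $t=q-|K'|=\tO(s)$, then $|K'-K^*|\le2t+3$.}
\end{equation}
Suppose $b=|K'-K^*|\ge2t+4$. The set $R=K'\cup K^*$ has $q+1+a$ vertices, where $b/2\le b-t-1\le a<b\le q-q/(10W)$. Since $e(R)\ge\binom{|K^*|}2+b(q-t-1)-\binom b2$, Fact~\ref{f}.1 gives $\gamma(R)\le2b(t+1)\le4a(t+1)$. By \eqref{gap} and Parts 2--4 of Fact~\ref{f}, $|p-a|=\tO(s)$. So $\||V-R|\|=\tO(s)$. As $|V-R|\ge(s-2)q+p$, it follows that $|V-R|=\Omega(sq)$, contrary to \eqref{dear}. This proves \eqref{two}.

\smallskip
{\em An independent set.} We find an independent set $I$ with $s+1\le|I|\le s+\tO(1)$ that meets every selected clique and has a vertex $y_i\in K_i\cap K_i^*$ for each $i$. When $p\le\zeta q$, we allow one exceptional index, for which $y_i$ is only required to be adjacent or equal to all of $K_i\cap K_i^*$ and to all but $O(s+\zeta p)$ vertices of $K_i^*$. Note that by Haxell's theorem, any subsets of the cliques $K_i$ of size at least $5\eta q$ have an independent transversal.

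{\bf Case 1:} $d\le\zeta q$. Then $r=s+1$, and a transversal of the sets $K_i\cap K_i^*$ will do.

{\bf Case 2:} $p\le\zeta q$. Then $r=s$. Let $V_1$ be the set of vertices of degree at most $1.1q$. Extend each $K_i^*\cap V_1$ to a maximal clique $K_i^+$ of $G[V_1]$. These cliques are disjoint, by the degree bound. The remaining vertices form a set $Z^+$ of size $p+1+\sum_i(q-|K_i^+|)=O(p)$. Counting the edges inside the cliques $K_i^+$ and those meeting $Z^+$, we get
$$\ex(V)\ge qp-n+2\ex(Z^+)-|Z^+|^2.$$
So $\ex(Z^+)=O(n+p^2)$ and $|V-V_1|=O(s+\zeta p)<p$. Pick $v\in Z^+\cap V_1$. It has more than $0.6q$ neighbors in at most one $K_i$. For that index, let $y_i$ be a non-neighbor of $v$ in $K_i^+$. Every other set $K_i\cap K_i^*$ has at least $0.2q$ vertices adjacent to neither chosen vertex. A transversal of these completes $I$.

{\bf Case 3:} $\mu>\zeta q$. Color $G-v$ for some vertex $v$. At least $(1-\eta)q$ color classes meet all selected cliques. So one of them contains a set $J_0\subseteq Z$ of at most $2W$ vertices that meets all selected cliques, lies in their union, and has $\ex(J_0)\le\ex(Z)/((1-\eta)q)\le q/3$. Let $J_0$ have $\delta_i$ neighbors in $K_i$; then $\sum\delta_i\le q/2$. From each set $K_i\cap K_i^*-N(J_0)$ keep the $\lceil5\eta q\rceil$ vertices of least excess, and take an independent transversal $y_1,\dots,y_r$. Since $\ex(y_i)\le\eta q$, we have $(1-10\eta)q\,\ex(y_i)\le\ex(K_i)+\eta q\delta_i$. So $J=J_0\cup\{y_1,\dots,y_r\}$ satisfies
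$$\ex(J)\le(n+pd)/q+O(\eta q)=p-p^2/q+O(s+\eta q)\le p-s-1.$$
If $|J|>s$, take $I=J$. Otherwise, more than $(s-|J|)q$ vertices of $G-v$ lie outside $N[J]$. Among them are $s+1-|J|$ vertices of one color, and we add these to $J$.

\smallskip
{\em Removing $I$.} The graph $G-I$ is not $(q-1)$-colorable. Let $H$ be an induced subgraph of it that is critical for $q-1$ colors. Then $|E(H)|\ge h_{q-1}(|H|-1)+1$. Since $H$ has minimum degree at least $q-1$, we have $|K_i\cap H|(q-|K_i\cap H|)\le\Lambda_i$. Let $I'=\{y_i:|K_i\cap H|>q/2\}$ and $R=V(H)\cup I'$. By \eqref{small},
\begin{equation}\label{back}
e(I',H)\ge q|I'|-\tO(\mu),\qquad|H|-1=(q-1)|I'|+u\quad\mbox{with }u=\tO(\mu).
\end{equation}
By Fact~\ref{f}.7, $\gamma(R)\le h_q(u)-h_{q-1}(u)+\tO(\mu)\le\tO(q)$. We claim that
\begin{equation}\label{either}
\|p-u\|=\tO(1)\quad\mbox{or}\quad\|u\|=\tO(1).
\end{equation}
This is clear if $R=V$ or $|R|=q$. Otherwise $\Delta(u,p-u)\le\gamma(R)$ by \eqref{gap}. If $\mu>\zeta q$ or $u<c-1$, then $\gamma(R)\le\tO(\mu)$, and Fact~\ref{f}.6 gives \eqref{either}. In the remaining case, $c-1\le u=O(\zeta q)$, so $Q=\Omega(q)$ and $\gamma(R)=O(q)$. Then $|p-u|=O(1)$: use Fact~\ref{f}.4 if $p<u$, and Fact~\ref{f}.3 if $p>u+1$. This proves \eqref{either}.

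Suppose $\|p-u\|=\tO(1)$. Since $|V-R|\equiv p-u\pmod q$, \eqref{dear} forces $|V-R|=\tO(1)$. So $V-V(H)$ consists of $s+1$ independent vertices and $j=\tO(1)$ others. It meets at least $(q-j)(s+1+j)$ edges. By Fact~\ref{f}.7,
$$|E(G)|\ge h(m-j)+1+j(q-s-1-j).$$
Fact~\ref{f} also gives $h(m)-h(m-j)\le jq-\lambda j(p-j)$. As $\lambda(p-j)\ge s+1+j$, we get $\xi(G)\ge0$, a contradiction.

So $\|u\|=\tO(1)$. Then $R\neq V$ and $e(R)\le h(|R|-1)\le\frac{q+1}2|R|+\tO(q)$. By \eqref{back}, $H$ has average degree $q+\tO(1)$. Apply Lemma~\ref{cliques} to $H$, with $q-1$ colors and $\eta=1/100$. We get cliques $K'_1,\dots,K'_{r'}$ that cover all but $\tO(s)$ vertices of $H$ and have $\sum_j(q-|K'_j|)=\tO(s)$. Also, $|H|-1=(q-1)r'+u'$ with $u'=\tO(1)$, since $\|u\|=\tO(1)$.

By \eqref{two}, each $K'_j$ is nearly contained in a member of $\mathcal F$, and different $j$ give different members. Let $v_j\in I$ be the vertex chosen for that member. Summing over $j$, there are at least $qr'-\gamma_1$ edges from the vertices $v_j$ to their cliques $K'_j$, where $\gamma_1=\tO(s)+O(\zeta\mu)$. Let $R'=V(H)\cup\{v_1,\dots,v_{r'}\}$, and let $\xi_H\ge0$ be the surplus of $H$ for $q-1$ colors. By Fact~\ref{f}.7,
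\begin{equation}\label{last}
e(R')\ge h(qr'+u')+\xi_H-\gamma_1-|u'|.
\end{equation}
Since $|R'|-1\le qr'+u'$ and $\||R'|-1\|=\tO(s)$, the set $R'$ is nontrivial with potential at most $\gamma_1+|u'|\le\mu/L^{31}$.

It remains to treat the case where $p<c$ and $R'$ is not inner. By Claim~\ref{res}, $|R'|-1=qr'$, so $r'=s\ge2$ and $u'\ge0$. Since $\gamma(R')>0$, \eqref{last} gives $u'=0$ and $\xi_H\le\gamma_1$. Corollary~\ref{inner} for $q-1$ colors gives $H_1\subseteq V(H)$ with $|H_1|-1=(q-1)r_1$ and $1\le r_1<s$, whose potential for $q-1$ colors is at most $\gamma_1+L^6$. Summing degrees over $H-H_1$ shows that $O(sq)$ edges of $H$ leave $H_1$. So $\sum_j\min\{|K'_j\cap H_1|,|K'_j-H_1|\}=O(s)$, and exactly $r_1$ of the cliques lie mostly in $H_1$. Adding their vertices $v_j$ to $H_1$ gives an inner set of $G$ with potential at most $2\gamma_1+\tO(s)\le\mu/L^{31}$.\qed

If $G$ has a $P^3$-clique, then Lemma~\ref{frag}(b) is impossible by the choice of $G$. So in that case
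\begin{equation}\label{rigid}
\mbox{$(G+E^+)[W]$ is critical for some $W\ne V$ and $|E^+|\le\kappa(P^3)$, and hence $\gamma(W)<\kappa(P^3)$.}
\end{equation}

\section{Proof of Theorem~\ref{pot}}

We get a contradiction in each of three ranges of $p$.

\subsection{Case $p>c$}

Here $\mu\le d<D$. By Lemma~\ref{key} and \eqref{rigid}, a nontrivial set $R$ of least potential has $\gamma(R)<Q/5$. Color it as in Lemma~\ref{spread}(a) and take a step. By \eqref{step} and the choice of $R$, we have $S_0=\emptyset$.

By Fact~\ref{f}.3, if $\Delta(a,b)<Q/5$ and $d(a+b)<D$, then $d(b)\le d(a+b)$. So \eqref{all} gives $x-1=d(1-x)\le d(|S|)\le d<D$. But $\theta(t)\ge Q/5$ for all integers $1\le t<D$, so $x=1$. The step is plain, and $\xi(Y')\le\xi(G)<0$, a contradiction.

\subsection{Case $p<c$ and $p<P^{17}$}

Lemma~\ref{cut} applies to $G$. It gives a proper cut with at most $q+P^{240}$ edges, contrary to Claim~\ref{nocut}.

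\subsection{Case $P^{17}\le p<c$}

Since $d>Q$, we have $\mu\ge P^{17}$. Put $\gamma_0=\mu/L^{31}$ and $j=L^{14}(\gamma_0+1)$. Some inner set has potential at most $\gamma_0$. Indeed, by Lemma~\ref{key} we may assume that \eqref{rigid} holds with a set $W$ that is not inner. Then $|W|=n-p$ by Claim~\ref{res}. Corollary~\ref{inner}, applied to $(G+E^+)[W]$, gives an inner set with potential at most $2\kappa(P^3)+L^6\le\gamma_0$ in $G$.

\begin{claim}\label{absorb}
Let $A\subsetneq W\subseteq V$, where $|V-W|=p$ and $\gamma(W)\le\gamma_0$. There is no critical graph $Y$, consisting of $G[A]$ and one more vertex $a$, such that $p(|A|)=0$, $\xi(Y)\le\gamma_0$ and
$$\sum_{v\in A}\big|e_G(v,W-A)-e_Y(v,a)\big|\le\gamma_0+1.$$
\end{claim}
{\bf Proof.} Suppose there is. Then $Y$ has a cut with at most $q+j$ edges whose side $W_1$ not containing $a$ has at least two vertices. This follows from Lemma~\ref{cut} unless $Y=K_{q+1}$, in which case we take $W_1=A$. Let $W_2=W-W_1$. At most $q+2j$ edges of $G$ join $W_1$ and $W_2$.

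Put $T=V-W$. By Claim~\ref{res}, every step from $W$ has $S=T$ and $x=d+1$, so its graph is $K_{q+1}$. It loses at most $\gamma_0$ edges. Hence in every coloring of $G[W]$, exactly $d+1$ colors are {\em common}, that is, seen by every vertex of $T$. Also, $e(T,W)\le p(d+1)+\gamma_0$.

Fix a coloring of $G[W]$. Call two colors {\em linked} if they appear on the ends of an edge between $W_1$ and $W_2$. By Claim~\ref{konig}(c), any set $U$ of colors contains at most $|U|+2j$ linked pairs. Therefore,
\begin{equation}\label{linked}
\mbox{at most one color is linked to every color of a given set of size at least $\mu/3$.}
\end{equation}
A common color is {\em $i$-essential} if some vertex of $T$ sees it only in $W_i$. Let $\alpha$ be $1$-essential, and let $\beta$ be a color that is not linked to $\alpha$ and does not appear on $N(T)\cap W_1$. Exchange $\alpha$ and $\beta$ on $W_1$. Then $\alpha$ stops being common, so $\beta$ must become common, and it was not common before.

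At least $p/2$ colors do not appear on $N(T)\cap W$. A color that is both $1$-essential and $2$-essential must be linked to all of them, so by \eqref{linked} there is at most one such color. It follows that at least $d-\gamma_0$ common colors appear on only one of $N(T)\cap W_1$ and $N(T)\cap W_2$. By symmetry, at least $d/3$ of them appear only on the latter. Each $1$-essential color is linked to all of these, so there is at most one. Thus $e(T,W_2)\ge pd$ and $e(T,W_1)\le p+\gamma_0$. At most $q+p+3j<2q-2$ edges of $G$ leave $W_1$, contrary to Claim~\ref{nocut}.\qed

Among the inner sets of least potential, let $R$ be a largest one. Color it as in Lemma~\ref{spread}(a) and take a step. The step is not plain, since $\xi(G)<0$. By \eqref{step}, $R\cup S$ is not inner, and by \eqref{all}, $\xi(Y')+z\le\gamma_0$. If $x=1$, then Claim~\ref{res} gives $|S_0|=p$ and $p(|S|)=0$, contrary to Claim~\ref{absorb} with $A=S$ and $W=R\cup S$. So, again by Claim~\ref{res},
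$$x=d+1,\qquad S_0=\emptyset,\qquad p(|R|-1)=p(|Y'|-1)=0,\qquad|Y'|>2q.$$

By Lemma~\ref{cut}, $Y'$ has a proper cut $(A,B)$ with at most $q+j$ edges, which we name as in Claim~\ref{konig}. Counting degrees shows that both sides have at least $q$ vertices. If $X$ lies in one side, then replacing $X$ by $R$ contradicts Claim~\ref{nocut}. So the cut splits the clique $X$. At least $(|X\cap A|-1)|X\cap B|$ cut edges avoid the main color, and this number is at most $j<d-1$. Hence $X\cap A$ is a single vertex $a$. It is in more than $j$ cut edges, so it always has the main color.

{\bf Case 1:} Some sure edge has an end $b\in A-a$. Then $Y'[A]+ab$ has no coloring, and a critical induced subgraph $Y$ of it contains $a$ and $b$. Let $A'=V(Y)-a$ and $W=R\cup A'$. Then $W\ne V$, since $B\not\subseteq X$. As $p(|R|-1)=0$,
$$0<\gamma(W)\le\gamma(R)-\xi(Y).$$
By the choice of $R$, the set $W$ is not inner. So $|V-W|=p$ by Claim~\ref{res}, and $p(|A'|)=0$. This contradicts Claim~\ref{absorb}.

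{\bf Case 2:} All sure edges end at $a$. Then at most $2j$ edges join $A-a$ to $B$, which forces $|A|>q$. By \eqref{gap} and \eqref{side}, the set $B+a$ has potential at most $2j$ in $Y'$. Take successive steps from $B+a$ in $Y'$ until all vertices are used. By Claim~\ref{res} and \eqref{all}, the last step is plain and loses at most $3j$ edges, and its graph $Y''$ has $p(|Y''|-1)=0$ and $\xi(Y'')\le3j$.

As in the proof of Claim~\ref{absorb}, $Y''$ has a cut with at most $q+L^{14}(3j+1)$ edges whose side avoiding the contracted vertex has at least two vertices. This side is a subset of $A-a$. In $G$ it is left by at most $q+L^{14}(3j+1)+3j+\gamma_0<2q-2$ edges, contrary to Claim~\ref{nocut}.

This completes the proof of Theorem~\ref{pot}.\qed

\section{Sharpness}

{\bf Proof of Theorem~\ref{main}.} By Theorem~\ref{gallai}, $f_k(n)=g_k(n)$ for $n\le2k$. Since $g_k(n+k-1)=g_k(n)+(k+1)(k-2)/2$, inequality \eqref{hajos} gives $f_k(n)\le g_k(n)$ for all $n$.

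Let $k$ be large enough for Theorem~\ref{pot}, with $k-1\ge2Q+P$. Taking $q=k-1$, we get $f_k(n)\ge g_k(n)-\theta(d)$. Here $\theta(d)\le Q^2$, and $\theta(d)=0$ unless $1\le d\le2Q$. As $Q=L^{O(1)}$, this proves the theorem for all but finitely many $k$. For those, Theorem~\ref{ky} gives $f_k(n)\ge g_k(n)-k^2/8$, with $f_k(n)=g_k(n)$ when $d=0$. So it suffices to increase $C$.\qed

{\bf Proof of Corollary~\ref{few}.} Along a residue class modulo $k-1$, the integer $g_k(n)-f_k(n)$ does not decrease, and it increases exactly when \eqref{hajos} is strict. It lies between $0$ and $(\log_2k)^C$, and it is identically $0$ in all but $(\log_2k)^C$ classes.\qed

For large $k$, what remains of Conjecture~\ref{ore} is the range $1\le d\le(\log_2k)^C$. There, without the correction $\theta$, a step with $2\le x\le d+1$ may gain too little in \eqref{step}, and it need not lead to a cut with fewer than $2q-2$ edges. We do not know how to exclude such steps.

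\end{document}
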